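\documentclass[a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Non-standard components for Montesinos knots:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Paoluzzi and Porti: for a Montesinos knot
of Kinoshita-Terasaka type with $n+1\ge4$ tangles, each $d$ with
$1\le d\le n-2$ is the dimension of an irreducible component of the character
variety on which the trace of the meridian varies, and for suitable knots there
are as many such components as one wishes. A trace identity reduces the question
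to polygons of matrices, whose dimension is read off at one parabolic
representation.

\medskip
\noindent\emph{AMS classification:} Primary 57K10; Secondary 57K31, 14M35.

\medskip
\noindent\emph{Keywords:} Character varieties, Montesinos knots, Riley
polynomials, parabolic representations.
\end{abstract}

\section{Introduction}

Since the work of Culler and Shalen \cite{CS}, the $SL_2(\C)$-character variety
$X(K)$ of a knot $K$ has been a basic source of information about its exterior.
The most familiar components of $X(K)$, the abelian one and those coming from a
hyperbolic structure, are curves. Larger families of characters can sometimes be
built by cutting and pasting. It is harder to show that such a family fills up a
whole component.

Paoluzzi and Porti \cite{PP} achieved this for the Montesinos knots \emph{of
Kinoshita-Terasaka type}, those in which one tangle has even denominator. They
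start from Riley's commuting trick: a representation survives a crossing change
if the two meridians at the crossing have commuting images. This lets them
transfer to $K$ representations of a connected sum of $2$-bridge knots, which
they deform by bending. The purpose of this paper is to give an elementary proof
of their results, in the following form.

\begin{Theorem}\label{thm:main}
Let $K$ be a Montesinos knot of Kinoshita-Terasaka type with $n+1$ tangles,
$n\ge3$. For each $1\le d\le n-2$, the variety $X(K)$ has at least
$2\binom{n}{d+2}$ irreducible components of dimension exactly $d$ on which the
trace of the meridian is non-constant.
\end{Theorem}

The case $d=n-2$ gives two components of dimension $n-2$ on which the trace of
the meridian is not identically zero, and hence \cite[Theorem~1]{PP}. The next
statement contains \cite[Theorem~2]{PP} and its extension to all $d$.

\begin{Theorem}\label{thm:many}
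Let $m\ge1$ and suppose in addition that the first tangle of $K$ has slope
$1/(2m+1)$, as for the pretzel knot $P(2m+1,3,\dots,3,2)$. Then, for each
$1\le d\le n-2$, the variety $X(K)$ has at least $m$ irreducible components of
dimension $d$ on which the trace of the meridian is non-constant.
\end{Theorem}

We also recover the parabolic components of \cite{PP}, with their exact
dimension (Theorem~\ref{thm:par}).

The main difficulty in \cite{PP} is the upper bound on the dimension. It is
obtained there by following a component until the meridian has trace zero, and
then counting the characters of the base of a Seifert fibred orbifold. Reaching
trace zero requires a compactness argument in hyperbolic space and information
on the boundary slopes of $2$-bridge knots. The parabolic components need a
further study of fixed points along analytic arcs, and the number of components
is made large by means of \cite{ORS}.

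Here none of these steps is needed, nor is bending. Let $f$ be the loop around
the two strands that connect consecutive tangles. For any representation $\rho$,
the matrix $\rho(f)-I$ satisfies some evident linear equations
(Lemma~\ref{lem:trace}), and these force it to vanish near a well-chosen
parabolic representation $\rho_0$. When $\rho(f)=I$, what remains is a polygon of
matrices with one condition on each side. Counting equations bounds the dimension
from below. The parabolic polygons can be listed explicitly, and this bounds the
dimension from above and shows at the same time that the trace of the meridian
varies.

The families of representations are those of \cite{PP}, and the idea of proving
that $f$ stays trivial under deformation comes from the treatment of the
parabolic case in \cite[Section~7.3]{PP}. The polynomials of
Section~\ref{sec:riley} are Riley's \cite{R1,R2}. Describing parabolic matrices
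by vectors is classical, and is applied to knots in \cite{JK,CKKY}. Chen
\cite{C1,C2} has analysed representations of general Montesinos knots tangle by
tangle, including those assembled from $2$-bridge pieces; we did not have the
text of \cite{C2} at hand, and Lemma~\ref{lem:trace} may be implicit in it. More
recently, Choi, Porti and Yoon \cite{CPY} have combined Riley polynomials with
tangle replacement to obtain lower bounds on $\dim X(K)$ for other knots.

Section~\ref{sec:char} fixes notation for character varieties. In
Section~\ref{sec:knots} we describe the knots and prove the trace identity, and
in Section~\ref{sec:riley} we write down the equations of the polygons.
Section~\ref{sec:par} constructs $\rho_0$ and treats the parabolic components.
Theorems~\ref{thm:main} and~\ref{thm:many} are proved in
Section~\ref{sec:nonpar}.

\section{Character varieties}\label{sec:char}

Let $R(K)$ be the affine algebraic set of representations of
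$\pi_1(S^3\setminus K)$ in $SL_2(\C)$, and let $\pi\colon R(K)\to X(K)$ send a
representation to its character. We use the following standard facts
\cite[Section~1]{CS}. The map $\pi$ is the algebraic quotient by conjugation, so
it takes closed invariant sets to closed sets. The irreducible representations
form a Zariski open set. The fibre of $\pi$ through an irreducible representation
is its conjugacy class, which has dimension $3$.

\begin{Lemma}\label{lem:RX}
Let $R'\subset R(K)$ be closed and invariant under conjugation. If $V$ is an
irreducible component of $R'$ containing an irreducible representation, then
$\pi(V)$ is an irreducible component of $\pi(R')$ of dimension $\dim V-3$.
Distinct such components have distinct images.
\end{Lemma}

\begin{proof}
As $SL_2(\C)$ is connected, the components of $R'$ are invariant, so their images
are closed and irreducible. Suppose $\pi(V)\subset\pi(V')$ for a component $V'$.
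Then the irreducible representations in $V$ lie in $V'$. They are dense in $V$,
so $V=V'$. The dimension follows from that of the fibres.
\end{proof}

We shall also use Krull's theorem: in an irreducible variety of dimension $N$,
every component of the common zero set of $r$ regular functions has dimension at
least $N-r$.

\section{Montesinos knots of Kinoshita-Terasaka type}\label{sec:knots}

Let $T_1,\dots,T_{n+1}$ be rational tangles with slopes $\beta_i/\alpha_i$ in
lowest terms, $\alpha_i\ge2$. Indices are read modulo $n+1$. Joining the two
right ends of each $T_i$ to the two left ends of $T_{i+1}$ produces a Montesinos
link. Joining instead the two left ends of $T_i$ to each other, and likewise its
two right ends, produces a $2$-bridge link $L_i$ of determinant $\alpha_i$, with
the two added arcs as bridges. The denominator $\alpha_i$ is even exactly when
one string of $T_i$ connects its two left ends.

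\begin{Definition}
The Montesinos link is \emph{of Kinoshita-Terasaka type} if
$\alpha_1,\dots,\alpha_n$ are odd and $\alpha_{n+1}$ is even. It is then a knot.
From now on $K$ is such a knot, oriented, and $n\ge3$.
\end{Definition}

Recall the classical presentation of the group of an oriented $2$-bridge link of
slope $\beta/\alpha$ (see \cite{R1} or \cite[Section~3]{LS}). It is generated by
the meridians $a,b$ of the two bridges, with the single relation
\begin{equation}\label{eq:bridge}
\begin{array}{lll}
wa=bw, & w=a^{e_1}b^{e_2}\cdots a^{e_{\alpha-2}}b^{e_{\alpha-1}},
 & \text{if $\alpha$ is odd},\\[2pt]
aw=wa, & w=b^{e_1}a^{e_2}\cdots a^{e_{\alpha-2}}b^{e_{\alpha-1}},
 & \text{if $\alpha$ is even}.
\end{array}
\end{equation}
Here $e_j=\pm1$ and $e_j=e_{\alpha-j}$. For the torus knot of slope $1/(2m+1)$
one can take all $e_j=1$.

The two strands of $K$ between $T_{i-1}$ and $T_i$ run in opposite directions:
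their signed count does not depend on $i$, and it is zero next to $T_{n+1}$. In
particular $K$ induces an orientation on each $L_i$. Put the base point above
the diagram. Let $x_i$ be the Wirtinger meridian of the strand directed from
$T_{i-1}$ to $T_i$, and $x_i'$ that of the other strand. Let $f$ be the loop that
passes under both strands. It can be slid underneath a tangle, so it does not
depend on $i$. With a suitable orientation of $f$, we have for every $i$
\begin{equation}\label{eq:f}
f=x_i^{-1}x_i'\qquad\text{or}\qquad f=x_i'x_i^{-1},
\end{equation}
according to which of the two strands $f$ meets first.

\begin{Proposition}\label{prop:quotient}
The quotient of $\pi_1(S^3\setminus K)$ by the normal closure of $f$ has
generators $x_1,\dots,x_{n+1}$ and $n+1$ relations. The $i$th is the relation
\eqref{eq:bridge} of $L_i$, with $(a,b)=(x_i,x_{i+1})$.
\end{Proposition}

\begin{proof}
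Add the relations $x_i=x_i'$, for all $i$, to the Wirtinger presentation of $K$.
The generators and relations located in $T_i$ then form the Wirtinger
presentation of $L_i$, with $x_i,x_{i+1}$ as the meridians of the bridges.
Different tangles share only generators $x_i$, so each of these presentations can
be replaced by \eqref{eq:bridge}.
\end{proof}

We regard the following as functions of $\rho\in R(K)$:
$$
A_i=\rho(x_i),\qquad F=\rho(f),\qquad t=\tr A_i,\qquad z_i=\tr A_iA_{i+1}.
$$
Thus $t$ is the common trace of all the meridians.

\begin{Lemma}\label{lem:trace}
Let $V\subset R(K)$ be closed and irreducible. Suppose that at some point of $V$
we have $F=I$ and the matrices $I,A_1,\dots,A_{n+1}$ span $M_2(\C)$. Then $F=I$
on all of $V$.
\end{Lemma}

\begin{proof}
By \eqref{eq:f}, $\tr A_iF=\tr\rho(x_i')=t$. Hence, on all of $R(K)$,
$$
\tr\bigl(A_i(F-I)\bigr)=0,\qquad
\tr\bigl((I+F^{-1})(F-I)\bigr)=\tr F-\tr F^{-1}=0 .
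$$
The trace form on $M_2(\C)$ is non-degenerate, so $F=I$ wherever
$I+F^{-1},A_1,\dots,A_{n+1}$ span $M_2(\C)$. This condition defines a Zariski
open subset of $V$, which is non-empty by hypothesis and therefore dense.
\end{proof}

\section{Riley polynomials}\label{sec:riley}

The next lemma is essentially due to Riley \cite{R1,R2}. We include a proof that
covers knots and links together.

\begin{Lemma}\label{lem:riley}
Let $\alpha\ge2$ and $w$ be as in \eqref{eq:bridge}. There is a unique
$\Phi\in\Z[t,z]$ such that, whenever $A,B\in SL_2(\C)$ satisfy $\tr A=\tr B=t$
and $\tr AB=z$, the matrix $W=w(A,B)$ satisfies
$$
\begin{array}{ll}
WA-BW=\Phi(t,z)\,(A-B) & \text{if $\alpha$ is odd},\\[2pt]
AW-WA=\Phi(t,z)\,(AB-BA) & \text{if $\alpha$ is even}.
\end{array}
$$
Moreover:
\begin{itemize}
\item[(i)] If $\alpha$ is odd, then $\Phi(2,z)$ is non-constant and
$\Phi(2,2)=1$.
\item[(ii)] If $\alpha$ is even, then $\Phi(2,z)$ is not the zero polynomial, and
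$\Phi(0,\pm2)\ne0$.
\item[(iii)] If $\alpha=2m+1$ and all $e_j=1$, then $\Phi$ is a polynomial in $z$
alone, with $m$ distinct roots.
\end{itemize}
\end{Lemma}

\begin{proof}
Consider the $\Z[t,z]$-algebra with generators $a,b$ and relations
$$
a^2=ta-1,\qquad b^2=tb-1,\qquad ab+ba=ta+tb+z-t^2 .
$$
These relations hold for $A,B$, by the Cayley-Hamilton theorem and its
polarisation. They show that $a,b$ are invertible and that $1,a,b,ab$ span the
algebra. They are preserved by reversing products, and by exchanging $a$ and $b$.

For odd $\alpha$, write $wa=p+qa+rb+s\,ab$. Reversal followed by the exchange
fixes $w$, because $e_j=e_{\alpha-j}$. It therefore gives $bw=p+qb+ra+s\,ab$, and
we take $\Phi=q-r$. For even $\alpha$, write $aw=p+qa+rb+s\,ab$. Reversal alone
fixes $w$ and gives $wa=p+qa+rb+s\,ba$, and we take $\Phi=s$. The identities
determine $\Phi$, since every $(t,z)$ with $z\ne t^2-2$ comes from a
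non-commuting pair
$\left(\begin{smallmatrix}\lambda&1\\0&1/\lambda\end{smallmatrix}\right)$,
$\left(\begin{smallmatrix}\lambda&0\\y&1/\lambda\end{smallmatrix}\right)$ with
$y\neq0$.

Suppose now that all $e_j=1$. Let $s_j\in\Z[z]$ be the monic polynomial of degree
$j-1$ with $s_j(2\cos\theta)=\sin j\theta/\sin\theta$, and put $s_0=0$. A matrix
$M\in SL_2(\C)$ of trace $z$ satisfies
$M^m=s_mM-s_{m-1}I=s_{m+1}I-s_mM^{-1}$. If $\alpha=2m$, then
$AW-WA=(AB)^m-(BA)^m$, so $\Phi=s_m$. If $\alpha=2m+1$, then
$$
WA-BW=(s_{m+1}A-s_mB^{-1})-(s_{m+1}B-s_mA^{-1})=(s_{m+1}-s_m)(A-B).
$$
So $\Phi=s_{m+1}-s_m$, whose roots are $2\cos\frac{(2j-1)\pi}{2m+1}$ for
$1\le j\le m$. This proves (iii).

For arbitrary exponents, note that $A^{-1}=-A$ and $B^{-1}=-B$ when $t=0$. Hence
$\Phi(0,z)=\pm s_m$ if $\alpha=2m$, and $\Phi(0,z)=\pm(s_{m+1}-s_m)$ if
$\alpha=2m+1$. Since $|s_m(\pm2)|=m$ and $\Phi(2,z)\equiv\Phi(0,z)$ modulo $2$,
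we get (ii) and the first half of (i). For the second half, take $B=I$ and
$A\ne I$ of trace $2$. Then $W$ is a power of $A$ and $(A-I)^2=0$, so
$WA-BW=W(A-I)=A-I$.
\end{proof}

Let $\Phi_i$ be the polynomial of $L_i$. Together with
Proposition~\ref{prop:quotient}, the lemma gives:

\begin{Corollary}\label{cor:eq}
The representations with $F=I$ are the tuples $(A_1,\dots,A_{n+1})$ of matrices
in $SL_2(\C)$ with a common trace $t$ such that
\begin{align}
\Phi_i(t,z_i)\,(A_i-A_{i+1})&=0\qquad(1\le i\le n),\label{eq:odd}\\
\Phi_{n+1}(t,z_{n+1})\,(A_{n+1}A_1-A_1A_{n+1})&=0.\label{eq:even}
\end{align}
\end{Corollary}

\section{Parabolic representations}\label{sec:par}

For $u\in\C^2$ let $E_u$ be the linear map $v\mapsto v+\det(u,v)\,u$. Every
matrix of trace $2$ in $SL_2(\C)$ is $E_u$ for a vector $u$, unique up to sign,
and
$$
\tr E_uE_v=2-\det(u,v)^2 .
$$
In particular, two such matrices commute if and only if their product has trace
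$2$.

\begin{Lemma}\label{lem:polygon}
Let $k\ge3$ and $\zeta\in\C^k$, with $\zeta_1,\dots,\zeta_{k-1}\neq2$. Let
$Q(\zeta)$ be the set of $k$-tuples $(B_1,\dots,B_k)$ of matrices of trace $2$ in
$SL_2(\C)$ such that
$$
\tr B_jB_{j+1}=\zeta_j\ \ (j<k),\qquad \tr B_kB_1=\zeta_k,\qquad
\tr B_{k-1}B_1\ne2 .
$$
Then $Q(\zeta)$ is non-empty and all its components have dimension $k$. If also
$\zeta_k\ne2$, then $I,B_1,B_{k-1},B_k$ span $M_2(\C)$ at every point of
$Q(\zeta)$.
\end{Lemma}

\begin{proof}
Put $B_j=E_{u_j}$ and $u_{k+1}=u_1$. The conditions become
$\det(u_1,u_{k-1})\ne0$ and $\det(u_j,u_{j+1})=c_j$, where $c_j^2=2-\zeta_j$. Fix
one of the finitely many choices of $(c_j)$. The pair $(u_1,u_2)$ ranges over a
copy of $SL_2(\C)$, and for $2\le j\le k-2$ the $j$th equation says that
$$
u_{j+1}=-\frac{c_j}{c_{j-1}}\,u_{j-1}+y_ju_j,\qquad y_j\in\C .
$$
If $\det(u_1,u_j)\ne0$, then $\det(u_1,u_{j+1})\ne0$ for all but one value of
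$y_j$. So $\det(u_1,u_{k-1})\ne0$ defines a non-empty open subset of
$SL_2(\C)\times\C^{k-3}$. On it, the last two equations are independent linear
equations for $u_k$ and have a unique solution. Thus each choice of $(c_j)$ gives
an irreducible variety of dimension $k$. The first assertion follows, because
$u\mapsto E_u$ is finite-to-one.

If $\zeta_k\ne2$, consider the traceless matrices $B_1-I$, $B_{k-1}-I$, $B_k-I$.
Their Gram matrix for the trace form has zeros on the diagonal and non-zero
entries $\tr B_iB_j-2$ elsewhere. Such a symmetric $3\times3$ matrix is
invertible, so they form a basis of $\mathfrak{sl}_2(\C)$.
\end{proof}

Fix $1\le d\le n-2$ and put $k=d+2$. We make three choices:
\begin{itemize}
\item a subset $S=\{i_1<\dots<i_k\}$ of $\{1,\dots,n\}$;
\item a root $\zeta_j$ of $\Phi_{i_j}(2,z)$ for each $j\le k$;
\item a sign $\varepsilon=\pm1$.
\end{itemize}
By Lemma~\ref{lem:riley}(i), the roots exist and differ from $2$.

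Let $R_S\subset R(K)$ be the closed set defined by
$$
F=I,\qquad \Phi_i(t,z_i)=0\ \ (i\in S),\qquad
A_i=A_{i+1}\ \ (i\le n,\ i\notin S).
$$
As coordinates on $R_S$ we use $B_j=A_{i_j}$ for $j\le k$, and $B_{k+1}=A_{n+1}$.
Thus $B_1=A_1$ and $z_{i_j}=\tr B_jB_{j+1}$. By Corollary~\ref{cor:eq}, $R_S$
contains every tuple $(B_1,\dots,B_{k+1})$ with a common trace $t$ such that
\begin{equation}\label{eq:RS}
\Phi_{i_j}(t,\tr B_jB_{j+1})=0\ \ (1\le j\le k),\qquad B_{k+1}B_1=B_1B_{k+1}.
\end{equation}

For matrices of trace $2$ we have $B_1^{-1}=2I-B_1$. So
$\tr B_kB_1^\varepsilon=\zeta_k$ is equivalent to
$\tr B_kB_1=2+\varepsilon(\zeta_k-2)$. Accordingly, put
$$
\zeta^\varepsilon=\bigl(\zeta_1,\dots,\zeta_{k-1},\,
2+\varepsilon(\zeta_k-2)\bigr),
$$
choose any $(B_1,\dots,B_k)\in Q(\zeta^\varepsilon)$, and set
$B_{k+1}=B_1^\varepsilon$. This defines a representation $\rho_0\in R_S$. By
Lemma~\ref{lem:polygon}, the matrices $I,A_1,\dots,A_{n+1}$ span $M_2(\C)$ at
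$\rho_0$. In particular $\rho_0$ is irreducible.

\begin{Lemma}\label{lem:local}
Every closed irreducible subset $V$ of $R(K)$ containing $\rho_0$ lies in $R_S$.
\end{Lemma}

\begin{proof}
Lemma~\ref{lem:trace} gives $F=I$ on $V$. By irreducibility, in each equation
\eqref{eq:odd} one of the two factors vanishes identically on $V$. For $i\in S$
it is not $A_i-A_{i+1}$, since $z_i(\rho_0)\ne2$. For $i\notin S$ it is not
$\Phi_i(t,z_i)$, whose value at $\rho_0$ is $\Phi_i(2,2)=1$.
\end{proof}

Let $R_{\rm par}(K)\subset R(K)$ be defined by $t=\pm2$, and let
$X_{\rm par}(K)$ be its image in $X(K)$. The following result is not needed for
Theorems~\ref{thm:main} and~\ref{thm:many}.

\begin{Theorem}\label{thm:par}
For each $1\le d\le n-2$, the set $X_{\rm par}(K)$ has an irreducible component
of dimension exactly $d$. It has at least $m$ of them if
$\beta_1/\alpha_1=1/(2m+1)$.
\end{Theorem}

\begin{proof}
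Take $\varepsilon=1$. The set $Q=Q(\zeta_1,\dots,\zeta_k,2)$ of $(k+1)$-tuples
satisfies \eqref{eq:RS}, so it lies in $R_{\rm par}(K)$, and it contains
$\rho_0$. Let $V$ be a component of $R_{\rm par}(K)$ containing a component of
$Q$ through $\rho_0$. Then $\dim V\ge k+1$ by Lemma~\ref{lem:polygon}.

On $V$ we have $t=2$, and $V\subset R_S$ by Lemma~\ref{lem:local}. So for
$i\in S$ the values of $z_i$ on $V$ are roots of $\Phi_i(2,z)$. By
\eqref{eq:even}, the values of $z_{n+1}$ are $2$ or roots of $\Phi_{n+1}(2,z)$.
These polynomials are non-zero, so all these $z_i$ are constant on $V$. Hence the
dense open subset of $V$ where $\tr B_kB_1\ne2$ lies in $Q$, and $\dim V=k+1$.
By Lemma~\ref{lem:RX}, $\pi(V)$ is a component of $X_{\rm par}(K)$ of dimension
$k-2=d$.

If $\beta_1/\alpha_1=1/(2m+1)$, take $1\in S$. By Lemma~\ref{lem:riley}(iii)
there are $m$ choices for $\zeta_1$, the constant value of $z_1$ on $V$.
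\end{proof}

\section{The non-parabolic case}\label{sec:nonpar}

We keep the notation of the previous section, with either sign $\varepsilon$. Let
$P\subset R_S$ be the closed set defined by $A_{n+1}=A_1^\varepsilon$, and let
$V$ be an irreducible component of $P$ containing $\rho_0$.

\begin{Proposition}\label{prop:component}
The set $V$ is an irreducible component of $R(K)$ of dimension $k+1$, and $t$ is
non-constant on $V$.
\end{Proposition}

\begin{proof}
By \eqref{eq:RS}, $P$ is the subset of $SL_2(\C)^k$ defined by the $2k-1$
equations
$$
\tr B_1=\dots=\tr B_k,\qquad
\Phi_{i_j}(t,\tr B_jB_{j+1})=0\quad(1\le j\le k),
$$
where $B_{k+1}=B_1^\varepsilon$. So $\dim V\ge3k-(2k-1)=k+1$. Each
$\Phi_{i_j}(2,z)$ has finitely many roots, so near $\rho_0$ the slice
$P\cap\{t=2\}$ coincides with $Q(\zeta^\varepsilon)$, which has dimension $k$. It
follows that $t$ is non-constant on $V$ and, by Krull's theorem, that
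$\dim V=k+1$.

Let $V'$ be a component of $R(K)$ containing $V$. By Lemma~\ref{lem:local},
$V'\subset R_S$. On $V$ we have $z_{n+1}=t^2-2$ if $\varepsilon=1$, and
$z_{n+1}=2$ if $\varepsilon=-1$. The polynomials $\Phi_{n+1}(t,t^2-2)$ and
$\Phi_{n+1}(t,2)$ are non-zero, as Lemma~\ref{lem:riley}(ii) shows on setting
$t=0$. Since $t$ takes infinitely many values on $V$, the function
$\Phi_{n+1}(t,z_{n+1})$ does not vanish identically on $V'$. By \eqref{eq:even},
$A_{n+1}$ and $A_1$ therefore commute on all of $V'$.

Commuting matrices of $SL_2(\C)$ with the same trace $t\ne\pm2$ are equal or
inverse to each other, and $t\ne\pm2$ on a dense subset of $V'$. By
irreducibility, one of the equations $A_{n+1}=A_1^{\pm1}$ holds throughout $V'$.
The sign is $\varepsilon$, because $A_1\ne A_1^{-1}$ at $\rho_0$. Thus
$V'\subset P$, and so $V'=V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
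By Proposition~\ref{prop:component} and Lemma~\ref{lem:RX}, $\pi(V)$ is an
irreducible component of $X(K)$ of dimension $k-2=d$, on which the trace of the
meridian is non-constant. The pair $(S,\varepsilon)$ can be recovered from $V$.
Indeed, $S$ is the set of $i\le n$ for which $A_i-A_{i+1}$ does not vanish
identically on $V$, and $\varepsilon$ is the only sign for which
$A_{n+1}=A_1^\varepsilon$ on $V$. Hence the $2\binom nk$ pairs give distinct
components.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Take $1\in S$. By Lemma~\ref{lem:riley}(iii), $\Phi_1$ is a polynomial in $z$
alone with $m$ distinct roots. As $\Phi_1(z_1)=0$ on $V$, the function $z_1$ is
constant on $V$, equal to $\zeta_1$. The $m$ choices of $\zeta_1$ thus give $m$
distinct components $\pi(V)$, each of dimension $d$ and with non-constant $t$.
\end{proof}

\end{document}
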